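\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\upshape(\roman*)}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\CDach{\widehat{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\inte{\operatorname{int}}
\newcommand\src{\operatorname{src}}
\newcommand\eps{\epsilon}
\newcommand\X{\mathbf{X}}
\newcommand\Y{\mathbf{Y}}
\newcommand\V{\mathbf{V}}
\newcommand\J{\mathcal{J}}
\newcommand\wt{\widetilde}
\newcommand\ov{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

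\title{Quasi-visual Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk, Hlushchanka, and Meyer characterized semi-hyperbolic rational maps by the existence of a dynamical quasi-visual approximation of the Julia set. Their approximations have width $1$, and they left the case of width $0$ open. We show that a rational map is semi-hyperbolic if and only if it has a finite \emph{Markov partition} whose cylinders form a dynamical quasi-visual approximation of width $0$. No passage to an iterate is needed, and the postcritical set may be infinite.

We also show that their construction, which pulls back an open cover, cannot always reach width $0$. For fine covers by simply connected regions it can do so exactly when the closure of the postcritical set in the Julia set is totally disconnected. For a certain quartic polynomial it fails for every sufficiently fine cover.
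\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about describing the geometry of a Julia set by finite combinatorial data that respect the dynamics.

There are two natural ways to do this. In dynamics one looks for a \emph{Markov partition}: a finite decomposition of the space such that each piece is mapped onto a union of pieces. In quasiconformal geometry one looks for a \emph{quasi-visual approximation} in the sense of Bonk, Hlushchanka, and Meyer \cite{BHM}. This is a sequence $\{\X^n\}$ of covers whose members, called \emph{tiles}, determine the metric up to quasisymmetry through their pattern of intersections. We will see that for semi-hyperbolic rational maps a single object does both jobs. We first describe the results informally and indicate where the precise statements are.

\subsection{Approximations of width zero}
A quasi-visual approximation has a \emph{width}, which says how far apart two tiles of one level have to be combinatorially before they are required to be metrically separated. The strongest requirement is width $0$:
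\[
X\cap Y=\emptyset\quad\Longrightarrow\quad \dist(X,Y)\gtrsim\diam(X)
\qquad\text{for }X,Y\in\X^n .
\]
In \cite{BHM} approximations of width $0$ are constructed for bounded uniformly perfect spaces that are doubling. We first observe that \emph{the doubling hypothesis can be dropped} (Proposition~\ref{prop:metric}). The proof makes nearby tiles intersect by giving them extra common points. A dynamical version of this idea underlies our main result.

\subsection{Markov partitions of Julia sets}
An approximation of the Julia set of a rational map $g$ is \emph{dynamical} if $g$ maps tiles of level $n+1$ onto tiles of level $n$. By \cite[Corollary~12.5]{BHM}, such a quasi-visual approximation exists exactly when $g$ is semi-hyperbolic. The approximations found there have width $1$. Their tiles may overlap, and consecutive levels need not be nested.

We prove that \emph{a rational map is semi-hyperbolic if and only if it has a finite Markov partition whose cylinders form a dynamical quasi-visual approximation of width $0$} (Theorem~\ref{thm:main} and Corollary~\ref{cor:char}). So the width is optimal, tiles of one level have disjoint interiors, and each level subdivides the preceding one. It follows that the Julia set of a semi-hyperbolic map is coded by a mixing subshift of finite type, with boundedly many codes for every point and one code for a generic point (Corollary~\ref{cor:coding}).

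The difficulty comes from critical points. If a postcritical point lies just outside a tile, then the tile has distinct lifts that are very close to each other. For width $0$ these lifts have to intersect. We define the tiles by lifting paths, and we let some of the paths wind around an entire tile. This forces competing lifts to share certain points, which we call \emph{hubs}, wherever the postcritical points may be.

\subsection{Pull-back covers and the postcritical set}
The approximations in \cite[Theorem~12.3]{BHM} are obtained by pulling back an arbitrary sufficiently fine cover of the Julia set by regions. After that theorem the authors leave open whether it holds with width $0$. The answer is negative, and a careful choice of the cover does not help: \emph{there is a semi-hyperbolic quartic polynomial for which no sufficiently fine cover gives width $0$} (Theorem~\ref{thm:example}).

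The obstruction is topological. Let $P$ be the closure of the forward orbits of the critical values in the Julia set. Then \emph{there are arbitrarily fine covers by simply connected regions that give width $0$ if and only if $P$ is totally disconnected}. For connected Julia sets the same is true for covers by arbitrary regions (Theorem~\ref{thm:covers}).

\subsection{Further discussion}
The cylinders of our partitions need not be connected, and $g$ is only asserted to be injective on the interiors of the pieces. Neither point can be improved in general: at width $0$, connected cylinders or injectivity on the closed pieces force $P$ to be totally disconnected (Theorem~\ref{thm:sharp}). We do not prove a converse of this last statement. We also do not determine when covers of a disconnected Julia set by multiply connected regions give width $0$.

\subsection{Previous work}
Quasi-visual approximations of width $0$ are due to Bonk and Meyer \cite{BM22}. The closest earlier result is the characterization in \cite{BHM}, which builds on work of Ha\"{\i}ssinsky and Pilgrim \cite{HP}. From \cite{BHM} we use two lemmas on pull-backs and distortion, and the theorem that a dynamical quasi-visual approximation forces semi-hyperbolicity. Our contribution to Corollary~\ref{cor:char} is the opposite implication.

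Markov partitions for open expanding maps, and hence for hyperbolic rational maps, are classical; see \cite{PU}. For high iterates of postcritically finite rational maps they come from the invariant curves and graphs of Cannon--Floyd--Parry \cite{CFP}, Bonk--Meyer \cite{BM17}, and Cui--Gao--Zeng \cite{CGZ}. It is remarked in \cite{BHM} that \cite{CGZ} yields width $0$ in the postcritically finite case. Rees \cite{Re} constructs Markov partitions for a class of rational maps without critical points in the Julia set. We are not aware of an earlier construction of finite Markov partitions for all semi-hyperbolic maps.

Coding by lifted paths is the method of \emph{geometric coding trees} developed by Przytycki \cite{Pr}; we use a version with several roots. Kameyama \cite{Ka} studied such codings for subhyperbolic maps. Das, Przytycki, Tiozzo, Urba\'nski, and Zdunik \cite{DPTUZ} used them to represent a large class of coarse expanding systems as H\"older factors of a full shift. Our way of assigning small disks to larger parents resembles Christ's construction of dyadic cubes \cite{Ch}, and the device that prevents overlaps is modeled on synchronizing words in symbolic dynamics.

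\subsection{Structure of the paper}
Section~\ref{sec:back} collects definitions and known facts. Section~\ref{sec:metric} treats general metric spaces. In Section~\ref{sec:crit} we reduce width $0$ on a Julia set to a topological condition. The Markov partitions are constructed in Section~\ref{sec:markov}. Section~\ref{sec:post} contains the results on the postcritical set and the example.

\section{Background}\label{sec:back}

\subsection{Notation}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to multiplicative constants independent of the tiles and their levels. The sphere $\CDach$ carries the spherical metric $\sigma$, and $B(z,r)$ is an open ball. A \emph{region} is a non-empty connected open set. Interiors of subsets of a Julia set are taken relative to the Julia set.

\subsection{Approximations}
We only need the case of width $0$ of \cite[Definitions~3.1 and~4.1]{BHM}.

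\begin{definition}\label{def:qv}
Let $S$ be a bounded metric space with more than one point, and $\{\X^n\}_{n\in\N_0}$ be a sequence of covers of $S$ with $\X^0=\{S\}$. It is a \emph{quasi-visual approximation of width $0$} if the following hold for all $n$:
\begin{enumerate}[label=\upshape(Q\arabic*)]
\item $\diam X\asymp\diam Y$ if $X,Y\in\X^n$ intersect;
\item $\dist(X,Y)\gtrsim\diam X$ if $X,Y\in\X^n$ are disjoint;
\item $\diam X\asymp\diam Y$ if $X\in\X^n$ and $Y\in\X^{n+1}$ intersect;
\item $\diam Y\le\theta\diam X$ if $X\in\X^n$ and $Y\in\X^{n+k_0}$ intersect, where $k_0\in\N$ and $\theta\in(0,1)$ are fixed.
\end{enumerate}
It is a \emph{visual approximation of width $0$} with parameter $\Lambda>1$ if (Q2) holds and $\diam X\asymp\Lambda^{-n}$ for $X\in\X^n$. It is \emph{dynamical} for a map $g\colon S\to S$ if $g(X)\in\X^n$ for all $n\in\N$ and $X\in\X^{n+1}$.
\end{definition}

An approximation of width $0$ is also one of every larger width. In a quasi-visual approximation the diameters of tiles decay exponentially with the level \cite[Lemma~4.3]{BHM}. If $\X^1$ is finite and its members have positive diameter, then it suffices to check (Q1)--(Q4) for $n\ge1$ \cite[Remark~4.4]{BHM}.

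\subsection{Semi-hyperbolic rational maps}
Let $g$ be a rational map of degree at least $2$ with Julia set $\J$. We use the following standard facts \cite{Mil}. The set $\J$ is compact, perfect, and completely invariant, and $g|_\J\colon\J\to\J$ is open. Either $\J=\CDach$ or $\J$ is nowhere dense. Repelling periodic points are dense in $\J$. Each non-empty open subset of $\J$ is mapped onto $\J$ by all high iterates. In particular,
\begin{equation}\label{eq:dense}
g^{-n}(z)\to\J\ \text{ in the Hausdorff metric as $n\to\infty$, for each } z\in\J .
\end{equation}

A \emph{pull-back of order $n\in\N_0$} of a region $V$ is a component of $g^{-n}(V)$. For $k\le n$ it is mapped by $g^k$ properly onto a pull-back of order $n-k$.

The map $g$ is \emph{semi-hyperbolic} if it has no parabolic cycle and no critical point $c\in\J$ lies in $\ov{\{g^n(c):n\in\N\}}$. From now on $g$ is semi-hyperbolic unless stated otherwise. The next statement goes back to Ma\~n\'e \cite{Ma} and Carleson--Jones--Yoccoz \cite{CJY}.

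\begin{lemma}[{\cite[Lemma~12.7]{BHM}}]\label{lem:pull}
There are $r_0\in(0,\pi/4)$ and $p\in\N$ such that for $w\in\J$ and $0<r\le r_0$ each pull-back $U$ of $B(w,r)$ of order $n$ is simply connected, has diameter $<\pi/2$, and satisfies $\deg(g^n|_U)\le p$. Moreover, $\diam U\to0$ as $n\to\infty$ uniformly in $w$ and $r$, and $\diam U\to0$ as $r\to0$ uniformly in $w$ and $n$.
\end{lemma}

We fix $r_0$ and $p$. We also fix $r_1\in(0,r_0)$ such that every pull-back of a ball $B(w,r_1)$ with $w\in\J$ has diameter $<r_0/2$ and contains at most one critical value of $g$.

\begin{lemma}\label{lem:dist}
For each $s>0$ there is a non-decreasing function $\eta_s\colon[0,\infty)\to[0,\infty)$ with $\eta_s(t)\to0$ as $t\to0$ and the following property. Let $n\in\N_0$, and let $A,A'\subset\CDach$ have a common point in $\J$. If $A$ is connected, $\diam g^n(A)<r_0/2$, and $\diam g^n(A')\ge s$, then
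\[
\diam A\le\eta_s(\diam g^n(A))\,\diam A' .
\]
\end{lemma}

\begin{proof}
Let $z\in A\cap A'\cap\J$, and let $W$ be the pull-back of $B(g^n(z),r_0)$ of order $n$ that contains $z$. In view of Lemma~\ref{lem:pull}, the assertion is \cite[Lemma~12.6]{BHM} if both sets lie in $W$ and are mapped into $B(g^n(z),r_0/2)$. The set $A$ has these properties.

Put $s'=\min\{s/3,r_0/4\}$ and choose $y\in A'$ with $\sigma(g^n(y),g^n(z))\ge s'$. Follow a shortest geodesic from $z$ to $y$ until its image under $g^n$ first has distance $s'$ from $g^n(z)$. The resulting arc also has the two properties. Its diameter is at most $\diam A'$, and its image has diameter at least $s'$. Apply the quoted lemma to $A$ and this arc.
\end{proof}

We define
\[
O\coloneqq\{g^n(c): n\in\N,\ c\text{ a critical point of }g\},\qquad P\coloneqq\ov{O\cap\J}.
\]
Both sets are forward invariant. The set $O$ is countable and contains the critical values of all iterates of $g$.

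\begin{lemma}\label{lem:P}
We have $\ov O\cap\J=P$ and $P\ne\J$.
\end{lemma}

\begin{proof}
Suppose the orbit of a critical point $c$ accumulates at $w\in\J$. Then $c$ lies in pull-backs of $B(w,r_0)$ of arbitrarily high order. These meet $\J$ and their diameters tend to $0$, so $c\in\J$. This gives the first statement.

For critical points $c,c'\in\J$ write $c\to c'$ if $c'\in\ov{\{g^n(c):n\in\N\}}$. This relation is transitive, and it is irreflexive by semi-hyperbolicity. So if $\J$ contains critical points, then one of them is not the target of any arrow, and it lies outside $P$. Otherwise $P=\emptyset$.
\end{proof}

\section{Visual approximations of width zero}\label{sec:metric}

The following statement is \cite[Corollary~3.7]{BHM} for doubling spaces. Uniform perfectness is necessary by \cite[Proposition~3.4]{BHM}. As in that paper, covers may be infinite.

\begin{proposition}\label{prop:metric}
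Let $(S,d)$ be a bounded and uniformly perfect metric space with more than one point. Then $S$ has a visual approximation of width $0$ for every parameter $\Lambda>1$.
\end{proposition}

\begin{proof}
Fix $n\in\N$, put $\delta=\Lambda^{-n}$, and choose a maximal $\delta$-separated set $N\subset S$. Let $\X^n$ consist of the sets
\[
X_s\coloneqq B(s,\delta)\cup\big(N\cap B(s,3\delta)\big),\qquad s\in N .
\]
They cover $S$. Uniform perfectness gives $\diam B(s,\delta)\gtrsim\delta$, and so $\diam X_s\asymp\delta$.

It remains to show that $X_s\cap X_t\ne\emptyset$ if there are $x\in X_s$ and $y\in X_t$ with $d(x,y)<\delta$. If $x,y\in N$, then $x=y$. If $x\in N$ and $y\in B(t,\delta)$, then $x\in X_t$, and the symmetric case is the same. Finally, if $x\in B(s,\delta)$ and $y\in B(t,\delta)$, then $d(s,t)<3\delta$ and $s\in X_s\cap X_t$.
\end{proof}

\section{A criterion for width zero}\label{sec:crit}

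A \emph{tile sequence} is a sequence $\{\Y^n\}_{n\in\N_0}$ of finite covers of $\J$ by subsets of positive diameter such that $g(Y)\in\Y^n$ for all $n\in\N_0$ and $Y\in\Y^{n+1}$. We call it \emph{confined} if each $Y\in\Y^n$ lies in a pull-back $A_Y$ of order $n$ of some ball $B(w,r_1)$ with $w\in\J$. We consider the following \emph{contact condition}.

\begin{enumerate}[label=\upshape(C)]
\item Each $z\in\J$ is the center of a ball $\Delta_z$ such that, for all $n\in\N_0$, any two members of $\Y^n$ that meet a common pull-back of $\Delta_z$ of order $n$ intersect.
\end{enumerate}

By the Lebesgue number lemma one can then take $\Delta_z=B(z,\eps)$ for all $z\in\J$, with any sufficiently small $\eps>0$.

\begin{proposition}\label{prop:crit}
Let $\{\Y^n\}$ be a tile sequence.
\begin{enumerate}
\item If it satisfies \textup{(Q2)}, then it satisfies \textup{(C)}.
\item If it is confined, then for each $\eps\in(0,r_0]$ there is $\kappa>0$ with the following property: for $y\in Y\in\Y^n$ the ball $B(y,\kappa\diam Y)$ lies in a pull-back of $B(g^n(y),\eps)$ of order $n$.
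\item If it is confined and satisfies \textup{(C)}, then it satisfies \textup{(Q1)--(Q4)}.
\end{enumerate}
\end{proposition}

In case (iii) both $\{\J\},\Y^0,\Y^1,\dots$ and $\{\J\},\Y^1,\Y^2,\dots$ are therefore dynamical quasi-visual approximations of width $0$.

\begin{proof}
Let $s>0$ be the least diameter of a member of $\Y^0\cup\Y^1$.

(i) Suppose $X,Y\in\Y^n$ meet a pull-back $U$ of $B(z,\eps)$ of order $n$, where $\eps<r_0/4$. Lemma~\ref{lem:dist} gives
\[
\dist(X,Y)\le\diam U\le\eta_s(2\eps)\diam X .
\]
If $\eps$ is small, independently of $n$, then (Q2) forces $X\cap Y\neq\emptyset$.

(ii) Let $U$ be the pull-back of $B(g^n(y),\eps)$ of order $n$ containing $y$, and let $y'\notin U$. A shortest geodesic $A'$ from $y$ to $y'$ meets $\partial U$, so $\diam g^n(A')\ge\eps$. Lemma~\ref{lem:dist} with $A=A_Y$ gives $\diam Y\le\eta_\eps(r_0/2)\,\sigma(y,y')$.

(iii) Condition (Q2) follows from (ii) and (C). Let $t_k$ be the supremum of the diameters of the pull-backs of order $k$ of the balls $B(w,r_1)$, $w\in\J$. Then $t_k\to0$. Suppose $X\in\Y^n$ and $Y\in\Y^{n+k}$ intersect. Lemma~\ref{lem:dist} with $A=A_Y$ and $A'=X$ gives
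\[
\diam Y\le\eta_s(t_k)\diam X .
\]
If $k\le1$, then we may also take $A=A_X$ and $A'=Y$, and get $\diam X\le\eta_s(t_0)\diam Y$. These inequalities imply (Q1), (Q3), and (Q4).
\end{proof}

\section{Markov partitions of Julia sets}\label{sec:markov}

\begin{definition}
A \emph{Markov partition} for a rational map $g$ is a finite cover of $\J$ by non-empty compact subsets, called \emph{pieces}, with the following properties. Each piece is the closure of its interior, and distinct pieces have disjoint interiors. For each piece $R$ the map $g$ is injective on $\inte R$, and $g(R)$ is a union of pieces.

The \emph{cylinders of level $n\in\N$} are the closures of the non-empty sets of the form
\[
\inte R_1\cap g^{-1}(\inte R_2)\cap\dots\cap g^{-(n-1)}(\inte R_n),
\]
where $R_1,\dots,R_n$ are pieces. The only cylinder of level $0$ is $\J$.
\end{definition}

The cylinders of one level are closures of pairwise disjoint open sets. So each of them is the closure of its interior, and this interior meets no other cylinder of that level.

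Our main result is the following.

\begin{theorem}\label{thm:main}
Let $g$ be a semi-hyperbolic rational map and $\delta>0$. Then $g$ has a Markov partition with pieces of diameter $<\delta$ whose cylinders form a dynamical quasi-visual approximation of width $0$ for $(\J,\sigma)$.

Moreover, there is $\kappa>0$ such that each cylinder $X$ contains a point $y$ for which $B(y,\kappa\diam X)$ meets no other cylinder of the same level.
\end{theorem}

\begin{cor}\label{cor:char}
For a rational map $g$ of degree at least $2$ the following are equivalent:
\begin{enumerate}
\item $g$ is semi-hyperbolic;
\item $g$ has a Markov partition whose cylinders form a dynamical quasi-visual approximation of width $0$ for $(\J,\sigma)$;
\item $(\J,\sigma)$ has a dynamical quasi-visual approximation of width $0$;
\item $(\J,\sigma)$ has a dynamical quasi-visual approximation of some width.
\end{enumerate}
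\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial, and (iv)$\Rightarrow$(i) is \cite[Theorem~12.4]{BHM}.
\end{proof}

\begin{cor}\label{cor:coding}
For each semi-hyperbolic rational map $g$ there are a topologically mixing one-sided subshift of finite type $\Sigma$ and a H\"older continuous surjection $\pi\colon\Sigma\to\J$ that semiconjugates the shift to $g$. The fibers of $\pi$ have uniformly bounded cardinality, and they are singletons over a dense $G_\delta$-subset of $\J$.
\end{cor}

We first describe a general way to produce nested tiles. We then choose its data so that the tiles do not overlap and satisfy (C).

\subsection{Coding forests}\label{subsec:forest}
By a \emph{disk} we mean a pull-back of a ball $B=B(w,r)$ with $w\in\J$, $r<r_0$, and $\partial B\cap O=\emptyset$. The last condition excludes only countably many radii. The set $g^{-k}(\ov B)$ is a compact surface with boundary, and its components are the closures of the pull-backs of $B$ of order $k$. So by Lemma~\ref{lem:pull} each disk $V$ is a Jordan region that meets $\J$, and $\partial V\cap O=\emptyset$. If $\wt V$ is a pull-back of $V$ of order $n$, then $\wt V$ is a disk and:
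\begin{enumerate}[label=\upshape(D\arabic*)]
\item the closure of $\wt V$ is a component of $g^{-n}(\ov V)$;
\item $g^n\colon\partial\wt V\to\partial V$ is a covering map of degree at most $p$;
\item if $V\cap O=\emptyset$, then $g^n$ is injective on the closure of $\wt V$.
\end{enumerate}
A \emph{marked disk} is a pair $(V,z)$, where $V$ is a disk and $z\in\partial V$. We write $V\preceq V'$ if $V=V'$ or $\ov V\subset V'$.

Suppose we are given a finite set of \emph{states} $a$, each with a marked disk $(V_a,z_a)$, such that the disks $V_a$ cover $\J$. Different states may have the same marked disk. A \emph{node} of \emph{level} $n\in\N_0$ and \emph{type} $a$ is a triple $u=(a,n,z_u)$ with $g^n(z_u)=z_a$. Let $V_u$ be the unique pull-back of $V_a$ of order $n$ with $z_u\in\partial V_u$. For $n\ge1$ we put $g(u)=(a,n-1,g(z_u))$. We identify the nodes of level $0$ with the states, and call the nodes of level $1$ \emph{edges}.

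Suppose further that for each edge $e$ we are given
\begin{itemize}
\item a state $a=\src(e)$, the \emph{source} of $e$, with $V_e\preceq V_a$;
\item a path $\gamma_e$ in $\ov{V_a}\setminus O$ from $z_a$ to $z_e$.
\end{itemize}
Such a path always exists, because $O$ is countable and contains neither $z_a$ nor $z_e$.

Let $u$ be a node of level $n$ and type $a$, and let $\src(e)=a$. The path $\gamma_e$ has a unique lift by $g^n$ that starts at $z_u$. Its endpoint, together with the type of $e$, defines a node of level $n+1$. We denote this node by $ue$ and call it a \emph{child} of $u$. We have $g^n(ue)=e$, and $g(ue)=g(u)e$ if $n\ge1$.

Each node $v$ of level $n+1$ is the child of exactly one node, which is found by lifting $\gamma_{g^n(v)}$ backwards from $z_v$. Hence the nodes of level $n\ge1$ correspond bijectively to the words $e_1\dots e_n$ of edges in which $\src(e_{k+1})$ is the type of $e_k$ for each $k<n$. For $n\ge2$ the map $g$ deletes the first letter.

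We claim that
\begin{equation}\label{eq:nest}
V_{ue}\preceq V_u .
\end{equation}
Indeed, $\ov{V_{ue}}$ and the lift of $\gamma_e$ form a connected subset of $g^{-n}(\ov{V_a})$ that contains $z_u$. By (D1) it lies in $\ov{V_u}$. If $\ov{V_e}\subset V_a$, then $\ov{V_{ue}}$ misses $\partial V_u$. If $V_e=V_a$, then $V_{ue}=V_u$ by (D1).

A \emph{ray} from $u$ is an infinite sequence of successive children starting with $u$. The disks along a ray are nested and meet $\J$, and their diameters tend to $0$. So they shrink to a point of $\J$, the \emph{endpoint} of the ray. These disks are not all equal, so the endpoint lies in $V_u$ by \eqref{eq:nest}. The \emph{tile} $T_u$ is the set of endpoints of all rays from $u$.

\begin{lemma}\label{lem:forest}
Each $T_u$ is a compact subset of $V_u\cap\J$ and is the union of the tiles of the children of $u$. If $u$ has positive level, then $g(T_u)=T_{g(u)}$. The tiles of each level cover $\J$.
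\end{lemma}

\begin{proof}
The rays from $u$ form a compact space on which the endpoint is a continuous function. The map $g$ sends them bijectively to the rays from $g(u)$. This gives all statements except the last one.

Let $y\in\J$. For each $n$ the point $g^n(y)$ lies in some $V_a$, and so $y\in V_u$ for some node $u$ of level $n$. By \eqref{eq:nest} and K\"onig's lemma there is a ray from a state all of whose disks contain $y$. Its endpoint is $y$.
\end{proof}

\subsection{The choice of the forest}
Let $(V,z)$ be a marked disk and $N\in\N$. The \emph{tower of height $N$} over $(V,z)$ has one state $[k,\zeta]$ for each $0\le k<N$ and $\zeta\in g^{-k}(z)$. The marked point of this state is $\zeta$, and its disk is the pull-back of $V$ of order $k$ with $\zeta$ on its boundary. We call $[0,z]$ the \emph{base}.

The \emph{edges of the tower} are the edges whose type belongs to it. They have the form $([k-1,g(\zeta)],1,\zeta)$ with $1\le k\le N$ and $\zeta\in g^{-k}(z)$. If $k=N$, we speak of a \emph{top edge}. If $k<N$, then the edge has the same marked disk as the state $[k,\zeta]$, which we call its \emph{twin}.

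Our set of states will be a disjoint union of towers over balls. We may assume that $\delta<r_1$. All these balls will be centered in $\J$, have boundaries disjoint from $O$, and be so small that all their pull-backs have diameter $<\delta$. Their marked points are arbitrary.

\smallskip
\emph{Step 1: two points.} By Lemma~\ref{lem:P} the set $\J\setminus P$ is non-empty, open in $\J$, and disjoint from $\ov O$. It contains all preimages of its points. Choose repelling periodic points $q,q'\in\J\setminus P$ in different cycles. Since $q'$ is not a critical value, it has a preimage $x$ outside its cycle. The orbit of $x$ is finite, avoids $q$, and never returns to $x$. Choose a ball $D_*=B(x,r_*)$ disjoint from $\ov O$ and from $\{g^k(x):k\in\N\}$.

\smallskip
\emph{Step 2: the main towers.} Cover $\J$ by finitely many balls $B_i$ all of whose pull-backs have diameter $<r_*$. Choose $\ell>0$ such that each set of diameter $<\ell$ that meets $\J$ has its closure in some $B_i$. Over each $B_i$ we erect a tower so high that the disks of its top edges have diameter $<\ell$. The states and edges of these towers are called \emph{main}.

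\smallskip
\emph{Step 3: the hub towers.} Consider all triples $(a,b,U)$, where $a$ and $b$ are main states, possibly equal, and $U$ is a component of $V_a\cap V_b$ that meets $\J$. Disks are semialgebraic sets, so there are only finitely many such triples. By \eqref{eq:dense} there are a multiple $N$ of the period of $q$ and pairwise distinct points
\[
h(a,b,U)\in U\cap g^{-N}(q)\setminus\{q\},
\]
one for each triple. These points are the \emph{hubs}.

Let $D$ be a ball centered at $q$ and disjoint from $\ov O$ and from $\{g^k(x):k\in\N_0\}$. For $y\in g^{-N}(q)$ let $W_y$ be the pull-back of $D$ of order $N$ that contains $y$. By (D3) these disks are distinct, and $g^N$ is injective on their closures. We take $D$ so small that each $W_y$ has diameter $<\ell$, that $\ov{W_h}\subset U$ for each hub $h=h(a,b,U)$, and that $\ov{W_q}\subset D$. The last condition can be met because $q$ is repelling.

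We erect $2p$ copies of the tower of height $N$ over $D$, all with the same marked point. Let $o_j$ be the base of the $j$-th copy, and let $e_j(y)$ be its top edge with disk $W_y$.

\smallskip
\emph{Step 4: the last tower.} We erect a tower over $D_*$ and denote its base by $*$. We make it so high that the disks of its top edges have diameter $<\ell$, and that for each state $a$ from Steps~2 and~3 there is a top edge $f(a)$ with $\ov{V_{f(a)}}\subset V_a$, where $f$ is injective. This is possible by \eqref{eq:dense} and Lemma~\ref{lem:pull}.

\smallskip
\emph{Step 5: sources and paths.} For a state $a$ let $\beta_a$ be the loop at $z_a$ that runs once around $\partial V_a$. We use the following rules. Paths that are not specified are arbitrary.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item Each edge $e$ with $x\in V_e$ has source $*$.
\item The edge $e_j(q)$ has source $o_j$, for $j=1,\dots,2p$.
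\item Let $h=h(a,b,U)$ be a hub, and let $\zeta$ be the common marked point of the edges $e_j(h)$. Fix a path $\gamma$ in $\ov{V_a}\setminus O$ from $z_a$ to $\zeta$, and a path $\gamma'$ in $\ov{V_b}\setminus O$ from $z_b$ to $\zeta$. For $j=1,\dots,p$ the edge $e_j(h)$ has source $a$, and its path runs $j$ times through $\beta_a$ and then follows $\gamma$. The edge $e_{p+j}(h)$ has source $b$, and its path runs $j$ times through $\beta_b$ and then follows $\gamma'$.
\item The edge $f(a)$ has source $a$.
\item The source of any other top edge $e$ is the base of a main tower whose ball contains $\ov{V_e}$. The source of any remaining edge is its twin.
\end{enumerate}

No pull-back of $D$, and no pull-back of $D_*$ of positive order, contains $x$. So (R1) concerns only main edges. For these $\diam V_e<r_*$, and hence $\ov{V_e}\subset D_*$ if $x\in V_e$. Rules (R2)--(R4) concern pairwise distinct top edges of the other towers. Thus the rules are consistent, and $V_e\preceq V_{\src(e)}$ for each edge $e$.

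Since $D$ and $D_*$ miss the forward invariant set $\ov O$, we have
\begin{equation}\label{eq:aux}
V_a\cap\ov O=\emptyset\quad\text{for each state $a$ that is not main.}
\end{equation}
This is the reason why the states added in Steps~3 and~4 will need no hubs of their own.

\subsection{The tiles do not overlap}
Let $G_n$ be the set of points of $\J$ that lie in $T_u$ for exactly one node $u$ of level $n$. By Lemma~\ref{lem:forest} we have $G_{n+1}\subset G_n$. For $u$ of level $n$ the set $T_u\cap G_n$ is the complement of the tiles of the other nodes of this level. So it is open in $\J$.

\begin{lemma}\label{lem:sync}
\begin{enumerate}
\item Each node has a descendant of type $*$ and of higher level.
\item A node $u$ of level $m$ has type $*$ if and only if $T_u$ meets $g^{-m}(x)$. In this case $g^m$ is injective on $\ov{V_u}$. Moreover, $g^{-m}(x)\subset G_m$.
\item If $u$ has level $n$, then $T_u\cap G_n$ is non-empty and dense in $T_u$.
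\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider states. A state $[k,\zeta]$ of the last tower with $k\ge1$ is the source of an edge of type $[k-1,g(\zeta)]$ by (R5). So it has a descendant of type $*$. By (R4) each state from Steps~2 and~3 has a child whose type is in the last tower. Finally, the disks of the main edges cover $\J$, so by (R1) the state $*$ has a child of main type.

(ii) If $x\in T_a$ for a state $a$, then $x\in T_e\subset V_e$ for an edge $e$ with source $a$. So $a=*$ by (R1). Since the tiles of level $0$ cover $\J$, we see that $x\in T_a$ if and only if $a=*$. The first statement follows, because $g^m(T_u)=T_a$ when $u$ has type $a$. The second follows from (D3). It implies that a node of type $*$ and level $m$ is determined by its disk. Distinct pull-backs of $D_*$ of order $m$ are disjoint, and so $g^{-m}(x)\subset G_m$.

(iii) By (i) and (ii) each tile of level at least $n$ contains a point of $G_n$. Each point of $T_u$ lies in tiles of descendants of $u$ of arbitrarily small diameter.
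\end{proof}

\begin{proposition}\label{prop:markov}
The tiles of level $1$ form a Markov partition. For $n\in\N$ its cylinders of level $n$ are the tiles of level $n$. Distinct nodes of one level have distinct tiles.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sync}~(iii) each tile is non-empty and is the closure of its interior, and each $G_n$ is open and dense. Hence the tiles of distinct nodes of one level have disjoint interiors. If an edge $e$ has type $a$, then $g(T_e)=T_a$ is the union of the tiles of the edges with source $a$.

Suppose $g$ is not injective on $\inte T_e$. Since $g|_\J$ is open, there is a non-empty open subset of $\J$ all of whose points have at least two preimages in $T_e$. By \eqref{eq:dense} it contains a point $z\in g^{-m}(x)$ with $m\ge1$. Let $y_1\ne y_2$ be preimages of $z$ in $T_e$, and let $u_i$ be a descendant of $e$ of level $m+1$ with $y_i\in T_{u_i}$. Since $z\in G_m$, we have $g(u_1)=g(u_2)$. Both words $u_1$ and $u_2$ begin with $e$, and so $u_1=u_2$. But $g^{m+1}$ is injective on $V_{u_1}$ by Lemma~\ref{lem:sync}~(ii). This is a contradiction, and we have a Markov partition.

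For arbitrary edges $e_1,\dots,e_n$ put $C(e_1,\dots,e_n)=\bigcap_{k=1}^n g^{-(k-1)}(\inte T_{e_k})$. These sets are pairwise disjoint. Their union $\Omega$ is open and dense in $\J$, because $g|_\J$ is open. If $u=e_1\dots e_n$ is a node, then $g^{k-1}(T_u)\subset T_{e_k}$ for all $k$, and so $T_u\cap\Omega\subset C(e_1,\dots,e_n)$. The sets $T_u\cap\Omega$ cover $\Omega$. Hence these inclusions are equalities, and $C(e_1,\dots,e_n)=\emptyset$ if $e_1\dots e_n$ is not a node. Finally, the closure of $T_u\cap\Omega$ is $T_u$.
\end{proof}

\subsection{Hubs and the contact condition}
The next lemma is the point of the windings in (R3).

\begin{lemma}\label{lem:hub}
Let $h=h(a,b,U)$ be a hub, and let $u$ be a node of level $n$ and of type $a$ or $b$. Then $T_u$ contains every point of $V_u\cap g^{-n}(h)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:hub}
h\in T_{e_j(h)}\quad\text{for }j=1,\dots,2p .
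\end{equation}
In a hub tower each edge below the top has its twin as source. Repeated use of Lemma~\ref{lem:forest} therefore gives $g^N(T_{e_j(y)})\supset T_{o_j}$ for each $y\in g^{-N}(q)$. Let $\varphi_y\colon D\to W_y$ be the inverse branch of $g^N$. Since $T_{e_j(y)}\subset W_y$, we obtain
\[
\varphi_y(T_{o_j})\subset T_{e_j(y)} .
\]
By (R2) it follows that $\varphi_q(T_{o_j})\subset T_{o_j}$. The set $T_{o_j}$ is compact and non-empty. The iterates of $\varphi_q$ converge to its fixed point $q$ on $D$, because $\ov{W_q}\subset D$. Hence $q\in T_{o_j}$, and \eqref{eq:hub} follows from $h=\varphi_h(q)$.

Now let $u$ have type $a$. The case of type $b$ is the same, with the edges $e_{p+j}(h)$. Let $\wt h\in V_u\cap g^{-n}(h)$, and let $\wt W$ be the pull-back of $W_h$ of order $n$ that contains $\wt h$. Its closure lies in $V_u$. With the notation of (R3), let $\wt\zeta\in\partial\wt W$ satisfy $g^n(\wt\zeta)=\zeta$. By (D1) the lift of $\gamma$ by $g^n$ that ends at $\wt\zeta$ stays in $\ov{V_u}$. So it starts at a point $z'\in\partial V_u\cap g^{-n}(z_a)$.

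By (D2) the map $g^n\colon\partial V_u\to\partial V_a$ is a covering of circles of degree at most $p$. Hence for some $j\in\{1,\dots,p\}$ the lift of the $j$-fold loop $\beta_a$ that starts at $z_u$ ends at $z'$. The child $v=ue_j(h)$ then has marked point $\wt\zeta$, and so $V_v=\wt W$. By \eqref{eq:hub} the set $g^n(T_v)=T_{e_j(h)}$ contains $h$. Since $W_h\cap O=\emptyset$, the map $g^n$ is injective on $\wt W\supset T_v$. We conclude that $\wt h\in T_v\subset T_u$.
\end{proof}

Let $\Y^n$ be the set of tiles of level $n\in\N_0$. Tiles have non-empty interior, and hence positive diameter. Each $V_a$ meets $\J$ and has diameter $<r_1$. So $\{\Y^n\}$ is a confined tile sequence by Lemma~\ref{lem:forest}.

\begin{proposition}\label{prop:contact}
The sequence $\{\Y^n\}$ satisfies \textup{(C)}.
\end{proposition}

\begin{proof}
Let $z\in\J$.

\smallskip
\emph{Case 1: $z\in P$.} Choose $\Delta_z$ so small that for each state $a$ we have $\Delta_z\subset V_a$ if $z\in T_a$, and $\Delta_z\cap T_a=\emptyset$ otherwise. Let $u$ and $v$ be nodes of level $n$, of types $a$ and $b$, whose tiles meet a pull-back $\wt\Delta$ of $\Delta_z$ of order $n$. Then $T_a$ and $T_b$ meet $\Delta_z$, and so $\Delta_z\subset V_a\cap V_b$. By \eqref{eq:aux} both states are main.

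Let $U$ be the component of $V_a\cap V_b$ containing $\Delta_z$, and let $\wt U$ be its pull-back of order $n$ containing $\wt\Delta$. The connected set $\wt U$ meets $V_u$ and $V_v$, and so it lies in both. It contains a preimage of $h(a,b,U)$ under $g^n$. By Lemma~\ref{lem:hub} this point belongs to $T_u\cap T_v$.

\smallskip
\emph{Case 2: $z\notin P$.} By Lemma~\ref{lem:P} there is a small ball $B$ centered at $z$ with $B\cap O=\emptyset$. Choose $m$ so large that $V_v\subset B$ for all nodes $v$ of level $m$ with $z\in T_v$. Then choose $\Delta_z\subset B$ disjoint from all tiles of level $m$ that do not contain $z$.

Let $\wt\Delta$ be a pull-back of $\Delta_z$ of order $n$, and $\wt B\supset\wt\Delta$ be the corresponding pull-back of $B$. There is exactly one point $\wt z\in\wt B$ with $g^n(\wt z)=z$. We show that each tile $T_u$ of level $n$ that meets $\wt\Delta$ contains $\wt z$.

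Some descendant $u'$ of $u$ of level $n+m$ has a tile that meets $\wt\Delta$. The tile of $v=g^n(u')$ then meets $\Delta_z$. So $z\in T_v$ and $V_v\subset B$. The connected set $V_{u'}$ meets $\wt B$ and is mapped by $g^n$ onto $V_v$. Hence $T_{u'}\subset V_{u'}\subset\wt B$. Since $z\in g^n(T_{u'})$, we get $\wt z\in T_{u'}\subset T_u$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:coding}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:markov} the family $\Y^1$ is a Markov partition, and $\Y^n$ is its set of cylinders of level $n\in\N$. The pieces have diameter $<\delta$. By Propositions~\ref{prop:contact} and~\ref{prop:crit}~(iii) the cylinders form a dynamical quasi-visual approximation of width $0$.

For the last statement choose $\eps\in(0,r_*)$ such that $B(x,\eps)$ meets no $T_a$ with $a\ne*$. Let $u$ be a node of level $n$. There are finitely many states, so by Lemma~\ref{lem:sync} the node $u$ has a descendant $v$ of type $*$ and level $m$, where $m-n$ is uniformly bounded. By (Q3) we have $\diam T_v\asymp\diam T_u$.

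Take $y\in T_v\cap g^{-m}(x)$, and let $W\subset V_v$ be the pull-back of $B(x,\eps)$ of order $m$ containing $y$. A node of level $m$ whose tile meets $W$ has type $*$ and disk $V_v$, so it equals $v$. Therefore $T_u$ is the only tile of level $n$ that meets $W$. By Proposition~\ref{prop:crit}~(ii) the set $W$ contains a ball $B(y,\kappa\diam T_u)$ with a uniform $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coding}]
Let $\Sigma$ be the set of sequences $e_1e_2\dots$ of edges in which $\src(e_{k+1})$ is the type of $e_k$ for all $k$. These sequences correspond to the rays from states. Let $\pi$ assign to each its endpoint. Then $\pi$ is surjective and semiconjugates the shift to $g$. It is H\"older continuous, because the diameters of tiles decay exponentially. Its fibers over $\bigcap_nG_n$ are singletons.

Let $z\in\J$ and $n\in\N$. By (Q1) the tiles of level $n$ that contain $z$ have diameters comparable to one number $t$. Their points $y$ from Theorem~\ref{thm:main} have distance $\lesssim t$ from $z$ and distance $\gtrsim t$ from each other. Since the sphere is doubling, the number of these tiles is bounded independently of $z$ and $n$. Distinct rays have distinct nodes at all high levels, so $\#\pi^{-1}(z)$ obeys the same bound.

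Finally, let $a$ and $b$ be states. For all large $n$ the set $g^n(T_a)$ equals $\J$, and so it contains a point of $T_b\cap G_0$. Hence $a$ has a descendant of level $n$ and type $b$. This shows that $\Sigma$ is mixing.
\end{proof}

\section{Pull-back covers and the postcritical set}\label{sec:post}

As in \cite{BHM}, a finite cover $\V$ of $\J$ by regions is \emph{admissible} if each region meets $\J$. It generates the tile sequence
\[
\Y^n=\{\wt V\cap\J:\ \wt V\text{ is a pull-back of order $n$ of some }V\in\V\},\qquad n\in\N_0 ,
\]
which is confined if the regions have diameter $<r_1$. By \cite[Theorem~12.3]{BHM}, the sequence $\{\J\},\Y^0,\Y^1,\dots$ is a quasi-visual approximation of width $1$ if $\V$ is sufficiently fine. We say that $\V$ \emph{gives width $0$} if this sequence is a quasi-visual approximation of width $0$. The empty set counts as totally disconnected.

\begin{theorem}\label{thm:covers}
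Let $g$ be a semi-hyperbolic rational map.
\begin{enumerate}
\item If $P$ is totally disconnected, then there are arbitrarily fine admissible covers by Jordan regions that give width $0$.
\item If $P$ is not totally disconnected, then no sufficiently fine admissible cover by simply connected regions gives width $0$. If in addition $\J$ is connected, then no sufficiently fine admissible cover gives width $0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Suppose the cylinders of a Markov partition for $g$ form a dynamical quasi-visual approximation of width $0$. If all cylinders of positive level are connected, or if $g$ is injective on each piece, then $P$ is totally disconnected.
\end{theorem}

\subsection{Totally disconnected postcritical sets}

\begin{proof}[Proof of Theorem~\ref{thm:covers}~(i)]
Since $P$ is compact and totally disconnected, each point of $\J$ lies in arbitrarily small Jordan regions whose boundaries miss $P$. This is a standard fact of plane topology (Zoretti's theorem; see \cite{Wh}). Passing to level curves of Riemann maps, we may take the boundaries to be smooth. Choose a finite cover $\V$ of $\J$ by such regions, as fine as we wish.

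Small rotations of the individual regions keep $\V$ an admissible cover and keep the boundaries off $P$. So we may assume that the boundaries are pairwise transverse. They then cross in finitely many points. If $\J\ne\CDach$, then $\J$ is nowhere dense, and a further small rotation of all regions together moves these points off $\J$.

By Proposition~\ref{prop:crit}~(iii) it suffices to check (C). For $z\in\J$ choose $\Delta_z$ so small that the following holds for each $V\in\V$. If $z\in V$, then $\Delta_z\subset V$. If $z\notin\ov V$, then $\Delta_z\cap V=\emptyset$. If $z\in\partial V$, then $\Delta_z\cap V$ is connected and $\Delta_z\cap O=\emptyset$; here we use Lemma~\ref{lem:P}.

Let $\wt V$, $\wt V'$, $\wt\Delta$ be pull-backs of order $n$ of $V,V'\in\V$ and $\Delta_z$. Suppose $\wt V\cap\J$ and $\wt V'\cap\J$ both meet $\wt\Delta$. If $z\in V$, then $\wt\Delta\subset\wt V$ and the two tiles intersect. The same holds if $z\in V'$.

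Otherwise $z\in\partial V\cap\partial V'$, and $g^n\colon\wt\Delta\to\Delta_z$ is a homeomorphism. Its inverse maps the connected set $\Delta_z\cap V$ into $\wt V$, and it maps $\Delta_z\cap V'$ into $\wt V'$. So it suffices to see that $\Delta_z\cap V\cap V'$ meets $\J$. This is clear if $V=V'$. If $V\ne V'$, then $z$ is a crossing point. Hence $\J=\CDach$, and the claim follows from transversality.
\end{proof}

\subsection{The obstruction}
We will use the following observation. Suppose $F\subset\CDach$ satisfies
\begin{equation}\label{eq:gap}
\dist\big((O\cap\J)\setminus F,\ F\cap\J\big)>0 .
\end{equation}
Then the closures of the two sets in \eqref{eq:gap} are disjoint and cover $P$. So each component of $P$ that meets $F$ is contained in $\ov F$.

The next lemma produces disjoint lifts that are close to each other.

\begin{lemma}\label{lem:split}
Let $V$ be a simply connected region with $\diam V<r_1/2$. Let $0<\eps\le r_1/2$, $v\in(O\cap\J)\setminus V$, and $y\in V\cap B(v,\eps)$. Then for some $n\in\N$ a pull-back of $B(v,\eps)$ of order $n$ contains two points of $g^{-n}(y)$ that lie in different pull-backs of $V$ of order $n$.
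\end{lemma}

\begin{proof}
Write $v=g^n(c)$ with a critical point $c$. Let $B_1\subset B_2$ be the pull-backs of $B(v,\eps)$ and $B(v,r_1)$ of order $n-1$ that contain $g(c)$. Choose $y_1\in B_1$ with $g^{n-1}(y_1)=y$, and let $V_1$ be the pull-back of $V$ of order $n-1$ containing $y_1$.

We have $V\subset B(v,r_1)$, and so $V_1\subset B_2$. Both $B_2$ and $B(v,r_1)$ are conformal disks. By the argument principle, the components of the preimage of a simply connected region under a holomorphic map between conformal disks are simply connected. So $V_1$ is simply connected. The only critical value of $g$ in $B_2$ is $g(c)$, and $g(c)\notin V_1$ because $v\notin V$. Hence $g$ is injective on each component of $g^{-1}(V_1)$.

The component of $g^{-1}(B_1)$ containing $c$ is mapped onto $B_1$ with degree at least $2$. So it contains two distinct preimages of the regular value $y_1$. They lie in different components of $g^{-1}(V_1)$.
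\end{proof}

Let $E$ be a region or a continuum with $\diam E<t\le r_1/4$, and choose a ball $B\supset E$ of radius $<t$. The \emph{hull} $\widehat E$ is the complement of the component of $\CDach\setminus E$ that contains $\CDach\setminus B$. Then $E\subset\widehat E\subset B$, and a connected set that meets both $\widehat E$ and its complement must meet $E$. The hull of a region is a simply connected region, and a simply connected region is its own hull.

\begin{proof}[Proof of Theorem~\ref{thm:covers}~(ii)]
Let $K$ be a component of $P$ with more than one point, and put $t=\min\{r_1/4,\frac12\diam K\}$. Suppose an admissible cover $\V$ by regions of diameter $<t$ gives width $0$. By Proposition~\ref{prop:crit}~(i), condition (C) holds with balls of some radius $\eps\le r_1/2$. Choose $V\in\V$ that meets $K$. Then
\begin{equation}\label{eq:gap2}
\dist\big((O\cap\J)\setminus\widehat V,\ V\cap\J\big)\ge\eps .
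\end{equation}
Otherwise Lemma~\ref{lem:split}, applied to $\widehat V$ and a point $y\in V\cap\J$, gives two disjoint members of some $\Y^n$ that violate (C).

If $V$ is simply connected, then \eqref{eq:gap2} gives \eqref{eq:gap} for $F=\widehat V=V$.

If $\J$ is connected, then it is locally connected, since $g$ is semi-hyperbolic \cite{Mih}. So there is $\eps'>0$ such that any two points of $\J$ at distance $<\eps'$ lie in a connected subset of $\J$ of diameter $<\eps$. If one point lies in $\widehat V$ and the other does not, then this subset meets $V\cap\J$. Thus \eqref{eq:gap2} again gives \eqref{eq:gap} for $F=\widehat V$.

In both cases $K$ lies in the closure of $\widehat V$. This is impossible, because $\diam\widehat V<2t\le\diam K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose $P$ has a component $K$ with more than one point. Let $d_0$ be the least distance between two distinct critical values of $g$, and put $t=\min\{r_1/4,\frac12\diam K,\frac12d_0\}$. Choose $m\in\N$ such that all cylinders of level at least $m$ have diameter $<t$, and let $\Y^n$ now be the set of cylinders of level $m+n$.

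This is a tile sequence with (Q2). So (C) holds with balls of some radius $\eps\le r_1/2$, and we may assume that all pull-backs of these balls have diameter $<t$. Choose $X\in\Y^0$ that meets $K$. To get a contradiction, it suffices to prove \eqref{eq:gap} for $F=\widehat X$ or for $F=X$.

\smallskip
\emph{Case 1: the cylinders are connected.} Suppose $v\in(O\cap\J)\setminus\widehat X$ and $\dist(v,\widehat X)<\eps$. Then $B(v,\eps)$ meets $X$, and so it contains a point $y\in\inte X$. Let $B$ be the ball in the definition of $\widehat X$. Join $v$ to $\CDach\setminus B$ by a path $\alpha$ that avoids $X$, and let $V$ be the component of $B\setminus\alpha$ containing $X$. It is simply connected, and $v\notin V$.

Lemma~\ref{lem:split} provides $n$ and two points of $g^{-n}(y)$. Choose members of $\Y^n$ containing them. Both are mapped by $g^n$ onto $X$, because $y\in\inte X$. They are connected, so they lie in different pull-backs of $V$ and are disjoint. This contradicts (C). Hence \eqref{eq:gap} holds for $F=\widehat X$.

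\smallskip
\emph{Case 2: $g$ is injective on each piece.} Suppose $v=g^n(c)\in(O\cap\J)\setminus X$, where $c$ is critical, and $\dist(v,X)<\eps$. Let $B_1$ be the pull-back of $B(v,\eps)$ of order $n-1$ containing $g(c)$. It contains a point that $g^{n-1}$ maps into $\inte X$. So it meets some $Z\in\Y^{n-1}$ with $g^{n-1}(Z)=X$. We have $g(c)\notin Z$ and $\diam(Z\cup B_1)<d_0$. Thus $Z$ contains no critical value of $g$.

A point of $B_1\cap\inte Z$ has two distinct preimages in the component of $g^{-1}(B_1)$ containing $c$. Choose $Z',Z''\in\Y^n$ that contain the first and the second preimage, respectively. Both are mapped by $g$ homeomorphically onto $Z$, and so $Z'\ne Z''$. By (C) they have a common point $z$, which is not critical.

The inverses $Z\to Z'$ and $Z\to Z''$ of $g$ are continuous and agree at $g(z)$. Since $g$ is injective near $z$, they agree near $g(z)$. So a non-empty relatively open subset of $Z'$ lies in $Z''$. But $\inte Z'$ is dense in $Z'$ and misses $Z''$. This contradiction shows that \eqref{eq:gap} holds for $F=X$.
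\end{proof}

\subsection{An example: a postcritical set that contains a curve}

\begin{theorem}\label{thm:example}
There is $\lambda\in\C$ with $|\lambda-1|<1/4$ such that the polynomial
\[
g_\lambda(z)=16\lambda z^2(1-z)^2
\]
is semi-hyperbolic, its Julia set is connected, and its set $P$ contains a Jordan curve. In particular, no sufficiently fine admissible cover of its Julia set gives width $0$.
\end{theorem}

\begin{proof}
The finite critical points of $g_\lambda$ are $0$, $1$, and $1/2$. We have $g_\lambda(0)=g_\lambda(1)=0$ and $g_\lambda(1/2)=\lambda$.

Let $|\lambda-1|<1/2$ and $E=\{z\in\C:|z|<1/4\}$. On $\partial E$ we have $|g_\lambda|\ge9|\lambda|/16>1/4$. So the component of $g_\lambda^{-1}(E)$ containing $0$ is relatively compact in $E$ and is mapped onto $E$ with degree $2$. This restriction is a quadratic-like map with a fixed critical point. By the straightening theorem \cite{DH} it is hybrid equivalent to $w\mapsto w^2$. Hence there is a Jordan region $A_\lambda$ with $\ov{A_\lambda}\subset E$ whose boundary lies in the Julia set of $g_\lambda$. There is also a homeomorphism $\psi_\lambda\colon\ov\D\to\ov{A_\lambda}$, conformal on the unit disk $\D$, with $\psi_\lambda(0)=0$ and
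\begin{equation}\label{eq:bott}
g_\lambda(\psi_\lambda(w))=\psi_\lambda(w^2)\quad\text{for }w\in\ov\D .
\end{equation}

Comparing coefficients in \eqref{eq:bott} gives $\psi_\lambda'(0)=1/(16\lambda)$. It then shows recursively that all Taylor coefficients of $\psi_\lambda$ are Laurent polynomials in $\lambda$. They are bounded by $1/4$. So $\lambda\mapsto\psi_\lambda(w)$ is holomorphic for each $w\in\D$. For $|w|=1$ this function is the pointwise limit of the uniformly bounded holomorphic functions $\lambda\mapsto\psi_\lambda(rw)$ as $r\to1$, so it is holomorphic as well.

Fix $w\in\partial\D$ whose orbit under squaring is dense in $\partial\D$. On the circle $|\lambda-1|=1/4$ we have
\[
|g_\lambda(\lambda)|=16|\lambda|^3|1-\lambda|^2\ge\tfrac{27}{64}>\tfrac14>|\psi_\lambda(w)| .
\]
The function $\lambda\mapsto g_\lambda(\lambda)$ vanishes at $\lambda=1$. By Rouch\'e's theorem there is $\lambda$ with $|\lambda-1|<1/4$ and $g_\lambda(\lambda)=\psi_\lambda(w)$.

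For this parameter the only critical point in the Julia set is $1/2$, and $P=\{\lambda\}\cup\partial A_\lambda$ by \eqref{eq:bott}. This set does not contain $1/2$. The other critical points are mapped to the superattracting fixed points $0$ and $\infty$. The basin of a parabolic cycle would contain a critical point, so there is no such cycle. Thus $g_\lambda$ is semi-hyperbolic. All its finite critical points have bounded orbits, so its Julia set is connected. The last statement follows from Theorem~\ref{thm:covers}~(ii).
\end{proof}

\begin{thebibliography}{DPTUZ21}

\bibitem[BHM26]{BHM} M.~Bonk, M.~Hlushchanka, and D.~Meyer, \emph{Quasi-visual approximations}, preprint, 2026, arXiv:2601.14462.

\bibitem[BM17]{BM17} M.~Bonk and D.~Meyer, \emph{Expanding Thurston Maps}, Math.\ Surveys and Monographs 225, Amer.\ Math.\ Soc., 2017.

\bibitem[BM22]{BM22} M.~Bonk and D.~Meyer, \emph{Uniformly branching trees}, Trans.\ Amer.\ Math.\ Soc.\ 375 (2022), 3841--3897.

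\bibitem[CFP07]{CFP} J.W.~Cannon, W.J.~Floyd, and W.R.~Parry, \emph{Constructing subdivision rules from rational maps}, Conform.\ Geom.\ Dyn.\ 11 (2007), 128--136.

\bibitem[CJY94]{CJY} L.~Carleson, P.W.~Jones, and J.-C.~Yoccoz, \emph{Julia and John}, Bol.\ Soc.\ Brasil.\ Mat.\ 25 (1994), 1--30.

\bibitem[Ch90]{Ch} M.~Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq.\ Math.\ 60/61 (1990), 601--628.

\bibitem[CGZ22]{CGZ} G.~Cui, Y.~Gao, and J.~Zeng, \emph{Invariant graphs of rational maps}, Adv.\ Math.\ 404 (2022), Paper No.\ 108454.

\bibitem[DPTUZ21]{DPTUZ} T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik, \emph{Thermodynamic formalism for coarse expanding dynamical systems}, Comm.\ Math.\ Phys.\ 384 (2021), 165--199.

\bibitem[DH85]{DH} A.~Douady and J.H.~Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 18 (1985), 287--343.

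\bibitem[HP09]{HP} P.~Ha\"{\i}ssinsky and K.M.~Pilgrim, \emph{Coarse expanding conformal dynamics}, Ast\'erisque 325, 2009.

\bibitem[Ka03]{Ka} A.~Kameyama, \emph{Coding and tiling of Julia sets for subhyperbolic rational maps}, arXiv:math/0306354.

\bibitem[Ma93]{Ma} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol.\ Soc.\ Brasil.\ Mat.\ 24 (1993), 1--11.

\bibitem[Mi11]{Mih} N.~Mihalache, \emph{Julia and John revisited}, Fund.\ Math.\ 215 (2011), 67--86.

\bibitem[Mi06]{Mil} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ.\ Press, 2006.

\bibitem[Pr85]{Pr} F.~Przytycki, \emph{Hausdorff dimension of harmonic measure on the boundary of an attractive basin for a holomorphic map}, Invent.\ Math.\ 80 (1985), 161--179.

\bibitem[PU10]{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, London Math.\ Soc.\ Lecture Note Ser.\ 371, Cambridge Univ.\ Press, 2010.

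\bibitem[Re13]{Re} M.~Rees, \emph{Persistent Markov partitions for rational maps}, arXiv:1306.6166.

\bibitem[Wh42]{Wh} G.T.~Whyburn, \emph{Analytic Topology}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ 28, 1942.

\end{thebibliography}
\end{document}
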